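\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}

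\title{Valuative stability via the pencil trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Legendre have shown that K-stability of a polarised variety, tested only on degenerations with irreducible central fibre, amounts to positivity of a $\beta$-invariant of dreamy divisorial valuations. We give a short proof of this theorem, along with its semistable, uniform and equivariant polystable versions. The derivative of the volume occurring in $\beta$ is related to an intersection number on the test configuration by counting sections, the point being that the count is convex along a pencil. The argument uses neither ample models nor pluripotential theory.
\end{abstract}

\maketitle

\section{Introduction}

K-stability was introduced by Tian and Donaldson as an algebraic counterpart to the existence of canonical K\"ahler metrics \cite{tian,donaldson}. It asks that the Donaldson-Futaki invariant be positive on the non-trivial $\C^*$-degenerations, or \emph{test configurations}, of a polarised variety $(X,L)$. For Fano varieties, Fujita and Li showed that one can instead test on prime divisors over $X$ \cite{fujita-valuative,li}, and this is now the usual way of working with the condition.

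Dervan and Legendre determined what such divisors detect for an arbitrary polarisation \cite{DL}. Let $n=\dim X$ and $\mu=-K_X.L^{n-1}/L^n$. To a prime divisor $F$ over $X$, with log discrepancy $A_X(F)$ and pseudoeffective threshold $\tau(F)$, they attach the number
\begin{equation}\label{eq:beta}
\beta(F)=A_X(F)L^n+n\mu\int_0^{\tau(F)}\Vol(L-xF)\,dx+\int_0^{\tau(F)}\Vol'(L-xF)\cdot K_X\,dx,
\end{equation}
where the last integrand is the derivative of the volume in the direction $K_X$. They call $(X,L)$ \emph{valuatively stable} when $\beta(F)>0$ for every $F$ satisfying Fujita's finite generation condition, called dreaminess. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[Dervan-Legendre]\label{thm:main}
Valuative stability of $(X,L)$ is equivalent to K-stability of $(X,L)$ with respect to test configurations whose central fibre is irreducible.
\end{theorem}

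The versions for semistability, uniform stability and equivariant polystability are obtained as well. All of them come from the following formulae, in which $\|\cdot\|_m$ is the minimum norm and $S(F)=(L^n)^{-1}\int_0^{\tau(F)}\Vol(L-xF)\,dx$.

\begin{theorem}\label{thm:formula}
Let $(\X,\L)$ be a non-trivial test configuration with central fibre $bE$, where $E$ is a prime divisor. Then $b^{-1}\ord_E$ restricts on $\C(X)$ to $\lambda\ord_F$, with $F$ dreamy and $\lambda\in\Q_{>0}$, and
$$2\,n!\,\DF(\X,\L)=\lambda\beta(F)+\Big(1-\frac1b\Big)L^n,\qquad \|(\X,\L)\|_m=\lambda S(F).$$
Every dreamy prime divisor arises in this way with $b=\lambda=1$.
\end{theorem}

The difficulty lies in the last term of \eqref{eq:beta}. Writing $\rho:\X\dashrightarrow X$ for the natural map, we have to match this term with the intersection number $\L^n.\rho^*K_X$. One would like to vary the polarisation and differentiate, but $\rho^*K_X$ need not be $\Q$-Cartier, so $\X$ need not be a test configuration for nearby polarisations. Instead, by linearity, we replace $K_X$ with a very ample divisor $H$. The number $\L^n.\rho^*H$ is then read off from the sum over $m$ of the first differences
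$$h^0(kL-mF)-h^0(kL-H-mF).$$
By Castelnuovo's pencil trick, $h^0(kL+iH-mF)$ is a \emph{convex} function of $i$. Its first difference is therefore trapped between difference quotients over intervals of length proportional to $k$, and after rescaling these converge to difference quotients of the volume. This identifies the two terms.

We recall the existing proofs for comparison. Dervan and Legendre, following Fujita \cite{fujita-plms,fujita-valuative}, use a theorem of Kaloghiros-K\"uronya-Lazi\'c \cite{KKL} to divide $[0,\tau(F)]$ into intervals on which $L-xF$ has a fixed ample model. They apply Fujita's two-term Riemann-Roch formula for sums across these models, determine the canonical class and the derivative of the volume on each one, and treat non-reduced central fibres by base change. Boucksom-Jonsson obtain the comparison as a special case of their theory of divisorial measures. This route uses non-Archimedean pluripotential theory to differentiate the energy of a measure in the polarisation, followed by differentiation under the integral sign \cite[Theorems A and 2.18]{BJ}. For smooth $X$ there are more explicit treatments of that theory by Mesquita-Piccione and Witt Nystr\"om \cite{MW} and by Dervan-Reboulet \cite{DR}. The latter is the closest to ours: it relates integrals of volumes to volumes on test configurations, and computes their derivatives as positive intersection products. These three papers prove much more than Theorem \ref{thm:main}.

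The formulae of Theorem \ref{thm:formula} can be extracted from \cite{DL,BHJ,BJ}, and our contribution is the proof. Apart from textbook material, it quotes three results, which are stated in Section \ref{sec:prelims}. The first is the existence and differentiability of the volume, without which $\beta$ is not defined; we use no formula for the derivative. The others are the Odaka-Wang intersection formula and a classical lemma on restricting divisorial valuations. The dictionary between valuations and test configurations is due to Witt Nystr\"om, Boucksom-Hisamoto-Jonsson and Fujita \cite{WN,BHJ,fujita-valuative,fujita-hyperplane}, and we include proofs of the parts we need.

\subsection*{Outline} Section \ref{sec:prelims} contains the definitions and the quoted results. Sections \ref{sec:rees} and \ref{sec:converse} set up the dictionary, and Section \ref{sec:count} gives the convexity argument. Theorems \ref{thm:formula} and \ref{thm:main} are deduced in Section \ref{sec:compare}, and the equivariant statements in Section \ref{sec:equivariant}.

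\subsection*{Notation} The ground field is $\C$. As in \cite{DL}, $X$ is a normal projective variety of dimension $n\geq1$ with $K_X$ $\Q$-Cartier, and $L$ is an ample line bundle. Nothing further is assumed about the singularities. We do not distinguish between line bundles and Cartier divisors.

\section{Preliminaries}\label{sec:prelims}

\subsection{Valuations and volumes}

A \emph{prime divisor over} $X$ is a prime divisor $F$ on a smooth projective variety $Y$ with a birational morphism $\pi:Y\to X$. Only the valuation $\ord_F$ matters in what follows. Its \emph{log discrepancy} is $A_X(F)=1+\ord_F(K_Y-\pi^*K_X)$. We omit $\pi^*$ from now on.

\begin{theorem}[{\cite[Section 2.2.C, Example 11.4.7]{lazarsfeld}, \cite[Theorem A]{BFJ}}]\label{thm:vol}
For a $\Q$-divisor $M$ on $Y$, the limit $\Vol(M)=\lim_k n!\,h^0(Y,kM)/k^n$ over sufficiently divisible $k$ exists. It extends to a continuous function on $N^1(Y)_\R$, which is continuously differentiable on the big cone $\{\Vol>0\}$.
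\end{theorem}

For $M$ big, $\Vol'(M)\cdot H$ denotes the derivative at $M$ in the direction $H$, which is linear in $H$. Let $\tau=\tau(F)=\sup\{x:\Vol(L-xF)>0\}$, a positive real number. With $\beta(F)$ and $S(F)$ as in the Introduction, put $j(F)=L^n(\tau(F)-S(F))$.

Suppose $y\in\Q_{>0}$ and some multiple of $L-yF$ has a non-zero section. Writing $L-xF=(1-x/y)L+(x/y)(L-yF)$ gives $\Vol(L-xF)\geq(1-x/y)^nL^n$ for $0\leq x\leq y$. In particular $y\leq\tau$. Letting $y$ increase to $\tau$, we see that $L-xF$ is big for $0\leq x<\tau$, and we obtain the well-known facts
\begin{equation}\label{eq:tau}
h^0(Y,kL-mF)=0\ \text{ for } m>k\tau>0,\qquad S(F)\geq\frac{\tau}{n+1}.
\end{equation}

\begin{definition}[\cite{fujita-valuative,DL}]
The divisor $F$ is \emph{dreamy} if the algebra $\bigoplus_{k,j\geq0}H^0(Y,kL-jF)$ is finitely generated. The polarised variety $(X,L)$ is
\begin{enumerate}[(i)]
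\item \emph{valuatively semistable} if $\beta(F)\geq0$ for every dreamy $F$;
\item \emph{valuatively stable} if $\beta(F)>0$ for every dreamy $F$;
\item \emph{uniformly valuatively stable} if, for some $\epsilon>0$, every dreamy $F$ satisfies $\beta(F)\geq\epsilon j(F)$.
\end{enumerate}
\end{definition}

We need one fact from valuation theory, which goes back to Zariski and Abhyankar.

\begin{lemma}[{\cite[Lemma 4.1]{BHJ}}]\label{lem:restrict}
The restriction to $\C(X)$ of a divisorial valuation on $\C(X)(t)$ is either trivial or a positive multiple of $\ord_F$, for some prime divisor $F$ over $X$.
\end{lemma}

\subsection{K-stability}

A \emph{test configuration} consists of a normal variety $\X^\circ$ with a flat projective morphism to $\C$, a relatively ample $\Q$-line bundle $\L$, a $\C^*$-action on these data lifting the standard action on $\C$, and an identification of the fibre over $1$ with $(X,L)$. The action trivialises the family over $\C^*$. We use this to compactify it to $p:(\X,\L)\to\pr^1$, which is the product of $(X,L)$ with the base over $\pr^1\setminus\{0\}$. Thus $\C(\X)=\C(X)(t)$, where $\C^*$ fixes $\C(X)$ and scales the coordinate $t$ of $\C$.

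The test configuration is \emph{trivial} if $\X=X\times\pr^1$ with the trivial action on $X$. We call it \emph{irreducible}, respectively \emph{integral}, if the central fibre $\X_0$ is so.

As $\X$ is normal, the projection $\rho:\X\dashrightarrow X$ is defined in codimension one. A $\Q$-Cartier divisor $H$ on $X$ therefore pulls back to a Weil $\Q$-divisor $\rho^*H$. By the projection formula, $\L^n.\rho^*H$ agrees with the corresponding number on a resolution of indeterminacy.

For $k$ large and divisible, let $a_0k^n+a_1k^{n-1}+\cdots$ be the dimension of $H^0(\X_0,k\L_0)$, and let $b_0k^{n+1}+b_1k^n+\cdots$ be its total weight. The \emph{Donaldson-Futaki invariant} \cite{donaldson} and the \emph{minimum norm} \cite{dervan,BHJ}, normalised as in \cite{DL}, are
$$\DF(\X,\L)=\frac{b_0a_1-b_1a_0}{a_0},\qquad \|(\X,\L)\|_m=\frac{1}{L^n}\left(\frac{\L^{n+1}}{n+1}-\L^n.(\L-\rho^*L)\right).$$
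Riemann-Roch on $\X$ gives the following.

\begin{theorem}[{\cite{odaka,wang}, \cite[Proposition 3.12]{BHJ}}]\label{thm:OW}
Every test configuration satisfies
$$2\,n!\,\DF(\X,\L)=\frac{n\mu}{n+1}\L^{n+1}+\L^n.K_{\X/\pr^1}.$$
\end{theorem}

Adding a rational multiple of $\X_0$ to $\L$ only changes the linearisation, and affects neither invariant. Both invariants vanish on trivial test configurations.

\begin{definition}
With respect to a given class of test configurations, $(X,L)$ is
\begin{enumerate}[(i)]
\item \emph{K-semistable} if $\DF\geq0$ on the class;
\item \emph{K-stable} if $\DF>0$ on its non-trivial members;
\item \emph{uniformly K-stable} if $\DF\geq\epsilon\|\cdot\|_m$ on the class, for some $\epsilon>0$.
\end{enumerate}
\end{definition}

\section{Irreducible test configurations and valuative stability}\label{sec:proofs}

This section proves Theorem \ref{thm:main} in the following form.

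\begin{theorem}\label{thm:full}
The following are equivalent:
\begin{enumerate}[(i)]
\item $(X,L)$ is valuatively stable;
\item $(X,L)$ is K-stable with respect to irreducible test configurations;
\item $(X,L)$ is K-stable with respect to integral test configurations.
\end{enumerate}
The same holds for semistability and for uniform stability.
\end{theorem}

\subsection{From a dreamy divisor to a test configuration}\label{sec:rees}

Let $v=\lambda\ord_F$ with $\lambda\in\Q_{\geq0}$, so that $\lambda=0$ gives the trivial valuation. We evaluate $v$ on sections of a line bundle $M$ on $X$ by trivialising $M$ at the centre of $v$, with $v(0)=\infty$. Set
$$\F_v^j(M)=\{s\in H^0(X,M):v(s)\geq j\},\qquad R(v)=\bigoplus_{k\geq0}\bigoplus_{j\in\Z}t^{-j}\F^j_v(kL).$$

We recall that a $\Z^2$-graded domain $A$ over $\C$ is finitely generated if and only if its Veronese subalgebra $A'$, with degrees in a given subgroup of finite index $d$, is finitely generated. Indeed, $A'$ is the ring of invariants of a finite group acting on $A$, which gives one direction. For the other, the summand of $A$ belonging to a coset, if it contains some $a\neq0$, embeds in $A'$ through multiplication by $a^{d-1}$. Hence $A$ is a finite $A'$-module when $A'$ is Noetherian.

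\begin{lemma}\label{lem:fg}
For $\lambda>0$, the algebra $R(v)$ is finitely generated if and only if $F$ is dreamy.
\end{lemma}

\begin{proof}
Write $\lambda=c/b$. The part of $R(v)$ with $c\mid j$ is isomorphic to the part of $R(\ord_F)$ with $b\mid j$, so we may assume $\lambda=1$. The algebra defining dreaminess is then the part $R_+$ of $R(v)$ with $j\geq0$, and $R(v)$ is generated by $R_+$ and $t$. Conversely, if $R(v)$ is generated by $t$ and finitely many $t^{-j_i}s_i\in R_+$, then the elements $t^{-j}s_i$ with $0\leq j\leq j_i$ generate $R_+$.
\end{proof}

The next construction is Fujita's \cite[Lemma 3.8]{fujita-hyperplane}. We always take $\Proj$ with respect to the grading by $k$.

\begin{lemma}\label{lem:XF}
If $F$ is dreamy, then $\Proj R(\ord_F)$ defines a non-trivial integral test configuration $(\X_F,\L_F)$. The order of vanishing along its central fibre restricts to $\ord_F$ on $\C(X)$.
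\end{lemma}

\begin{proof}
The algebra $R=R(\ord_F)$ is finitely generated and flat over $\C[t]$, and $R[t^{-1}]$ is the normal domain $\bigoplus_kH^0(X,kL)[t^{\pm1}]$. On this domain consider the valuation
$$w\Big(\sum t^{-j}s_{k,j}\Big)=\min_{k,j}\big(\ord_F(s_{k,j})-j\big),\qquad s_{k,j}\in H^0(X,kL).$$
Then $R=\{w\geq0\}$ is normal and $tR=\{w>0\}$ is prime. So $\Proj R$ is an integral test configuration, polarised by $\frac1r\scO(r)$ for $r$ sufficiently divisible, with the action given by the grading by $j$.

A non-zero rational function on $X$ is a quotient $s/s'$ of sections of some $kL$. The elements $t^{-\ord_F(s)}s$ and $t^{-\ord_F(s')}s'$ lie in $R\setminus tR$, so their quotient is a unit at the generic point of the central fibre, where $t$ is a uniformiser. Hence $s/s'$ has order $\ord_F(s/s')$ there. For a trivial test configuration this order would always be zero.
\end{proof}

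\subsection{The converse}\label{sec:converse}

Let $(\X,\L)$ be a non-trivial test configuration with $\X_0=bE$ and $E$ prime. The classes $\L$ and $\rho^*L$ agree away from $E$, so they differ by a rational multiple of $\X_0$. We may and do assume that
$$\L=\rho^*L.$$
By Lemma \ref{lem:restrict}, $\ord_E$ restricts on $\C(X)$ to $c\ord_F$, for some $F$ and some integer $c\geq0$. Put $\lambda=c/b$ and $v=\lambda\ord_F$. The following is the irreducible case of results in \cite[Sections 4 and 5]{BHJ}.

\begin{lemma}\label{lem:dictionary}
In this situation:
\begin{enumerate}[(i)]
\item $H^0(\X^\circ,\rho^*M)=\bigoplus_{j\in\Z}t^{-j}\F_v^j(M)$ for every line bundle $M$ on $X$;
\item $\X^\circ=\Proj R(v)$, the number $\lambda$ is positive, and $F$ is dreamy;
\item $K_{\X/\pr^1}=\rho^*K_X+(cA_X(F)+b-1)E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each subspace $\{\ord_E\geq m\}$ of $\C(X)[t^{\pm1}]$ is $\C^*$-invariant, hence graded by the powers of $t$. This means that
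\begin{equation}\label{eq:gauss}
\ord_E\Big(\sum f_jt^j\Big)=\min_j\big(c\ord_F(f_j)+bj\big),
\end{equation}
the minimum being over the non-zero coefficients $f_j\in\C(X)$.

$(i)$ A section of $\rho^*M$ over $X\times\C^*$ is a finite sum $\sum t^{-j}s_j$ with $s_j\in H^0(X,M)$. It extends to $\X^\circ$ exactly when it has no pole along $E$. By \eqref{eq:gauss}, this says that $v(s_j)\geq j$ for all $j$.

$(ii)$ Choose $r$ with $r\L$ Cartier. By relative ampleness, the section ring of $r\L$ on $\X^\circ$ is finitely generated, and its $\Proj$ is $\X^\circ$. By $(i)$ this ring is a Veronese subalgebra of $R(v)$. So $R(v)$ is finitely generated and $\X^\circ=\Proj R(v)$. If $\lambda=0$, then $R(v)=\bigoplus_kH^0(X,kL)[t]$ and the test configuration is trivial. Hence $\lambda>0$, and Lemma \ref{lem:fg} applies.

$(iii)$ The divisors $K_{\X/\pr^1}$ and $\rho^*K_X$ agree away from $E$, and the coefficient of $E$ in their difference is the discrepancy of $E$ over $X\times\pr^1$. By \eqref{eq:gauss}, $b$ and $c$ are coprime, and $\ord_E$ is the monomial valuation on $Y\times\pr^1$ with weight $c$ on $F\times\pr^1$ and weight $b$ on $Y\times\{0\}$. Thus $E$ is extracted by a weighted blow-up at the generic point of $F\times\{0\}$, and has discrepancy $b+c-1$ over $Y\times\pr^1$. The divisor $K_Y-\pi^*K_X$ contributes a further $c(A_X(F)-1)$.
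\end{proof}

\subsection{Counting sections}\label{sec:count}

In this subsection $F\subset Y$ is any prime divisor over $X$, not necessarily dreamy, and $v=\lambda\ord_F$ with $\lambda>0$. Fix a very ample divisor $H$ on $X$. We begin with the classical pencil trick \cite[Chapter III, \S3]{ACGH}.

\begin{lemma}\label{lem:pencil}
For every divisor $M$ on $Y$, the function $i\mapsto h^0(Y,M+iH)$ is convex on $\Z$.
\end{lemma}

\begin{proof}
Since $H$ is base point free on $Y$, it has non-zero sections $s_1,s_2$ whose divisors on $Y$ share no component. The kernel of
$$H^0(Y,M)^{\oplus2}\to H^0(Y,M+H),\qquad(\sigma_1,\sigma_2)\mapsto s_1\sigma_1+s_2\sigma_2,$$
therefore consists of the pairs $(s_2\sigma,-s_1\sigma)$ with $\sigma\in H^0(Y,M-H)$. So $2h^0(M)\leq h^0(M-H)+h^0(M+H)$ for every $M$.
\end{proof}

For a line bundle $M$ on $X$, put
$$N(M)=\sum_{j\geq0}\dim\F^j_v(M).$$
From now on $k$ tends to infinity through the factorials, so that any given integer eventually divides $k$.

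\begin{proposition}\label{prop:count}
We have
\begin{align*}
\frac{n!}{k^{n+1}}N(kL)&\longrightarrow\lambda\int_0^\tau\Vol(L-xF)\,dx,\\
\frac{n!}{k^{n}}\big(N(kL)-N(kL-H)\big)&\longrightarrow\lambda\int_0^\tau\Vol'(L-xF)\cdot H\,dx,
\end{align*}
and the last integrand is at most $nL^{n-1}.H$.
\end{proposition}

\begin{proof}
For $x>0$ and $i\in\Z$, set
$$f_k(i,x)=\dim\F_v^{\lfloor k\lambda x\rfloor}(kL+iH)=h^0(Y,kL+iH-m_k(x)F),$$
where $m_k(x)=\lceil\lfloor k\lambda x\rfloor/\lambda\rceil$ lies between $kx-1/\lambda$ and $kx+1$. Then
\begin{equation}\label{eq:integral}
N(kL+iH)=k\lambda\int_0^\infty f_k(i,x)\,dx.
\end{equation}
Given rational numbers $x'<x<x''$, we eventually have $kx'\leq m_k(x)\leq kx''$. Continuity of the volume therefore gives
\begin{equation}\label{eq:limit}
\frac{n!}{k^n}f_k(ku,x)\longrightarrow\Vol(L+uH-xF)\qquad\text{for all }u\in\Q.
\end{equation}
By \eqref{eq:tau}, $f_k(0,x)=0$ for $x>\tau+1/(k\lambda)$. Also $f_k(0,x)\leq h^0(X,kL)=O(k^n)$. The first limit follows by dominated convergence.

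For the second, let $\Delta_k(x)=f_k(0,x)-f_k(-1,x)$. Choose $s\in H^0(X,H)$ with $v(s)=0$. Multiplication by $s$ preserves $v$, so $\F^j_v(kL)/s\F^j_v(kL-H)$ injects into $H^0(X,kL)/sH^0(X,kL-H)$. Hence
\begin{equation}\label{eq:bound}
0\leq\frac{n!}{k^{n-1}}\Delta_k(x)\leq\frac{n!}{k^{n-1}}\big(h^0(X,kL)-h^0(X,kL-H)\big)\longrightarrow nL^{n-1}.H.
\end{equation}
In particular $\Delta_k(x)$ also vanishes for $x>\tau+1/(k\lambda)$.

Now fix $0<x<\tau$ and a rational number $u>0$. Once $ku$ is an integer, Lemma \ref{lem:pencil} gives
$$\frac{f_k(0,x)-f_k(-ku,x)}{ku}\leq\Delta_k(x)\leq\frac{f_k(ku,x)-f_k(0,x)}{ku}.$$
Write $M=L-xF$. By \eqref{eq:limit}, every limit point of $n!\,\Delta_k(x)/k^{n-1}$ lies between
$$\frac{\Vol(M)-\Vol(M-uH)}{u}\qquad\text{and}\qquad\frac{\Vol(M+uH)-\Vol(M)}{u}.$$
As $M$ is big, both tend to $\Vol'(M)\cdot H$ when $u\to0$. Thus
\begin{equation}\label{eq:derivative}
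\frac{n!}{k^{n-1}}\Delta_k(x)\longrightarrow\Vol'(L-xF)\cdot H.
\end{equation}
The remaining claims follow from \eqref{eq:integral}, \eqref{eq:bound} and dominated convergence.
\end{proof}

\begin{remark}
The limit \eqref{eq:derivative} is a form, for very ample directions, of the description of the derivative of the volume as a restricted volume, due to Boucksom-Favre-Jonsson and Lazarsfeld-Musta\c{t}\u{a} \cite{BFJ,LM}. Convexity lets us deduce it from the mere existence of the derivative.
\end{remark}

\subsection{Comparing the invariants}\label{sec:compare}

We return to the test configuration of Section \ref{sec:converse}, with $\L=\rho^*L$.

\begin{proposition}\label{prop:intersections}
For every $\Q$-Cartier divisor $H$ on $X$,
$$\frac{\L^{n+1}}{n+1}=\lambda\int_0^\tau\Vol(L-xF)\,dx,\qquad \L^n.\rho^*H=\lambda\int_0^\tau\Vol'(L-xF)\cdot H\,dx.$$
\end{proposition}

\begin{proof}
By linearity we may take $H$ to be an effective very ample divisor.

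Let $M$ be a line bundle on $X$, and choose a basis $(s_i)$ of $H^0(X,M)$ adapted to the filtration $\F_v^j(M)$. The sheaf $p_*\scO_\X(\rho^*M)$ is free on the $s_i$ over $\pr^1\setminus\{0\}$. By Lemma \ref{lem:dictionary}$(i)$, it is free on the $t^{-\lfloor v(s_i)\rfloor}s_i$ over $\C$. So it is isomorphic to $\bigoplus_i\scO_{\pr^1}(\lfloor v(s_i)\rfloor)$, and its Euler characteristic is $\sum_i(\lfloor v(s_i)\rfloor+1)=N(M)$.

Take $M=kL$ and $M=kL-H$, with $k$ large and $k\L$ Cartier. Relative Serre vanishing, applied to the coherent sheaves $\scO_\X$ and $\scO_\X(-\rho^*H)$, shows that there are no higher direct images. Let $\D\subset\X$ be the subscheme with ideal sheaf $\scO_\X(-\rho^*H)$, whose fundamental cycle is $\rho^*H$. Then
\begin{align*}
N(kL)&=\chi(\X,k\L)=\frac{\L^{n+1}}{(n+1)!}k^{n+1}+O(k^n),\\
N(kL)-N(kL-H)&=\chi(\D,k\L)=\frac{\L^n.\rho^*H}{n!}k^n+O(k^{n-1}).
\end{align*}
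Now compare with Proposition \ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The statements about $F$ are Lemmas \ref{lem:dictionary}$(ii)$ and \ref{lem:XF}. Since $\L^n.E=L^n/b$, Theorem \ref{thm:OW} and Lemma \ref{lem:dictionary}$(iii)$ give
$$2\,n!\,\DF(\X,\L)=\lambda A_X(F)L^n+n\mu\frac{\L^{n+1}}{n+1}+\L^n.\rho^*K_X+\Big(1-\frac1b\Big)L^n.$$
By Proposition \ref{prop:intersections}, the first three terms are $\lambda$ times the three terms of \eqref{eq:beta}. As $\L=\rho^*L$, the minimum norm is $\L^{n+1}/((n+1)L^n)=\lambda S(F)$.
\end{proof}

For uniform stability we must also compare $S(F)$ with $j(F)$. The required inequalities are due to Fujita-Odaka and Fujita in the Fano case \cite{fujita-odaka,fujita-plt}, and for dreamy divisors they follow from the same computation.

\begin{corollary}\label{cor:norms}
If $F$ is dreamy, then $\frac1nL^nS(F)\leq j(F)\leq nL^nS(F)$.
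\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:intersections} to $\X_F$ with $H=L$. Since $\L^n.\rho^*L=\L^{n+1}$, we find
$$(n+1)L^nS(F)=\int_0^\tau\Vol'(L-xF)\cdot L\,dx\leq nL^n\tau,$$
where we used the bound in Proposition \ref{prop:count} for a very ample multiple of $L$. Together with \eqref{eq:tau}, this gives $\frac{n+1}{n}S(F)\leq\tau\leq(n+1)S(F)$. Now subtract $S(F)$ and multiply by $L^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We treat the three notions together. By Corollary \ref{cor:norms}, we may use $S(F)$ in place of $j(F)$ in the definition of uniform valuative stability.

By Theorem \ref{thm:formula}, a non-trivial irreducible test configuration satisfies $2\,n!\,\DF\geq\lambda\beta(F)$ and $\|\cdot\|_m=\lambda S(F)$, for some dreamy $F$ and some $\lambda>0$. So $(i)$ implies $(ii)$, which clearly implies $(iii)$. For dreamy $F$, the non-trivial integral test configuration $(\X_F,\L_F)$ satisfies $2\,n!\,\DF=\beta(F)$ and $\|\cdot\|_m=S(F)$. So $(iii)$ implies $(i)$.
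\end{proof}

\begin{remark}
The constant relating $\DF$ and $\beta$ appears as $2(n-1)!$ in the arXiv version of \cite{DL}; its value has no bearing on stability. As a check on ours, let $F$ be a smooth conic in $(\pr^2,\scO(1))$. Then $\beta(F)=1+1-\frac32=\frac12$. For even $k$ the total weight is $\sum_{j=1}^{k/2}\binom{k-2j+2}{2}=\frac{k^3}{12}+\frac{k^2}{8}+O(k)$, and $a_1/a_0=3$. Thus $\DF=\frac18=\beta(F)/(2\cdot2!)$.
\end{remark}

\subsection{Group actions and K-polystability}\label{sec:equivariant}

Let $G\subset\Aut(X,L)$ be a connected algebraic subgroup, possibly trivial. A test configuration is \emph{$G$-equivariant} if the action of $G$ on the first factor of $X\times\C^*$ extends to it. We call $F$ \emph{$G$-invariant} if the valuation $\ord_F$ is. Equivalently, $F$ is an invariant divisor on an equivariant birational model, since it is extracted by repeatedly blowing up its centre \cite[Lemma 2.45]{KM}.

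Following \cite{DL}, a test configuration is a \emph{product} if its polarised central fibre is isomorphic to $(X,L)$, and a dreamy $F$ is of \emph{product type} if $(\X_F,\L_F)$ is a product.

\begin{theorem}\label{thm:poly}
Theorem \ref{thm:full} remains true when restricted to $G$-invariant divisors and $G$-equivariant test configurations. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $\beta(F)\geq0$ for every $G$-invariant dreamy $F$, with equality only if $F$ is of product type;
\item $\DF\geq0$ for every $G$-equivariant irreducible test configuration, with equality only if it is a product;
\item $\DF\geq0$ for every $G$-equivariant integral test configuration, with equality only if it is a product.
\end{enumerate}
They are also equivalent when ``only if'' is replaced by ``if and only if'' in all three.
\end{theorem}

\begin{proof}
If $(\X,\L)$ is $G$-equivariant with $\X_0=bE$, then $G$ preserves $\ord_E$, and hence its restriction to $\C(X)$. If $F$ is $G$-invariant and dreamy, then $G$ acts on $R(\ord_F)$, and hence on $(\X_F,\L_F)$. So the proof of Theorem \ref{thm:full} applies equivariantly, and only the cases of equality remain.

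Suppose then that $\beta\geq0$ on $G$-invariant dreamy divisors, and let $(\X,\L)$ be non-trivial, irreducible and $G$-equivariant. If $b>1$, it is not a product, and $\DF(\X,\L)>0$ by Theorem \ref{thm:formula}. If $b=1$, then $\DF(\X,\L)$ vanishes exactly when $\beta(F)$ does. In this case $v=c\ord_F$, and by Lemma \ref{lem:dictionary}$(ii)$ the polarised central fibre is the $\Proj$ of
$$R(v)/tR(v)=\bigoplus_{k,j\geq0}\F_v^j(kL)/\F_v^{j+1}(kL).$$
As a ring graded by $k$, this does not depend on the positive integer $c$. So $(\X,\L)$ is a product exactly when $F$ is of product type. Since every $G$-invariant dreamy $F$ occurs with $b=1$, the equivalences follow.
\end{proof}

\begin{remark}
Both wordings of the equality condition occur in \cite{DL}. They agree if the isomorphism in the definition of a product is required to be $G$-equivariant, and so in particular when $G$ is trivial. Indeed, inverting the $\C^*$-action on the central fibre then gives another equivariant product, with the opposite Donaldson-Futaki invariant.
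\end{remark}

\end{document}
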